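\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\eK}{\mathsf{K}}
\newcommand{\eE}{\mathsf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vL}{v_\mathrm{L}}
\newcommand{\vs}{v_\mathrm{s}}
\newcommand{\Es}{E_\mathrm{s}}
\newcommand{\Ps}{P_\mathrm{s}}
\newcommand{\Ns}{\delta N_\mathrm{s}}
\newcommand{\mth}{\mu_\mathrm{th}}
\newcommand{\nF}{\nu_\mathrm{F}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}

\begin{document}

\title{Moving solitons in a one-dimensional fermionic superfluid beyond the Andreev approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time-dependent self-consistent Bogoliubov-de Gennes equations of a one-dimensional superfluid are solved without linearizing the fermion spectrum. The solution is exact, at any ratio of the gap to the Fermi energy, when the Hartree and pairing couplings are equal. This is the case for spin-$3/2$ atoms whose two interaction constants are in the ratio $3/5$. The solution describes any number of moving solitons and their elastic collisions. If the Andreev bound states of each soliton are in equilibrium in its rest frame, the order parameter obeys a closed Gross-Pitaevskii equation, with the mass of a single fermion and with the pair-breaking velocity in place of the speed of sound. The phase jump, bound-state occupations, particle number, energy, momentum, and masses of the soliton are found in closed form. At weak coupling they reduce to the results of Efimkin and Galitski [Phys. Rev. A {\bf 91}, 023616 (2015)]. Perturbation theory around the exact solution gives the leading corrections to the Andreev approximation at other Hartree couplings, including the model with no Hartree term.
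\end{abstract}
\maketitle

\section{Introduction}

Dark solitons are among the few strongly non-linear excitations of a superfluid that can be both created in the laboratory and described by explicit formulas. In a dilute Bose gas they follow from the Gross-Pitaevskii (GP) equation, whose multi-soliton solutions have long been known~\cite{PS,ZS73}. Phase defects have also been imprinted in paired Fermi gases~\cite{Yefsah}. The theory is harder there, because the order parameter must be found together with all the fermionic modes, including the Andreev bound states (ABS) in the soliton core.

Exact solutions of this Bogoliubov-de Gennes (BdG) problem have relied on the Andreev approximation~\cite{Andreev}, in which the spectrum is linearized at the Fermi points. The problem then becomes that of the Gross-Neveu model or of polyacetylene, where self-consistent kinks~\cite{DHN,Shei,TLM}, static multi-kinks~\cite{TN}, and time-dependent multi-solitons~\cite{DT,Tak16} are known. In this approximation Efimkin and Galitski~\cite{EG} obtained a soliton moving with velocity $\vs$. It has the phase jump $2\arccos(\vs/\vL)$ and the energy $(2\Delta_0/\pi)(1-\vs^2/\vL^2)^{1/2}$, where $\Delta_0$ is the gap and $\vL=\Delta_0/p_\mathrm{F}$. These results require $\Delta_0\ll E_\mathrm{F}$. The linearized theory also puts no excess density in the core, so the particle number that couples the soliton to a trap had to be inferred from thermodynamics.

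With the parabolic spectrum, self-consistent solitons have been studied numerically~\cite{Antezza,Scott11,Liao,Scott12} and in the limits of weak and strong pairing~\cite{RA}. For spin-$1/2$ fermions, the soliton-like branch of the Bethe-ansatz spectrum has been computed as well~\cite{SB}. The parabolic BdG operator itself is familiar in soliton theory. It appears in the linear problem of the Hirota-Ohta system~\cite{HO,Kakei}, which has the Kulish-Sklyanin vector equation~\cite{KS} as a squared-eigenfunction reduction~\cite{AP}. Takahashi~\cite{Tak25} recently constructed reflectionless potentials for this operator, but they evolve under an auxiliary Lax operator and are not required to satisfy a gap equation. To our knowledge, no exact soliton that is self-consistent with a filled parabolic band has been given.

Here we obtain such solitons. We keep the Hartree potential and show that the time-dependent problem can be solved exactly when its coupling equals the pairing coupling. Our tool is the dressing method~\cite{ZS74}, in the symmetric form appropriate to the Hirota-Ohta operator~\cite{Kakei}. The idea of canceling the non-local part of the gap equation by the ABS occupations is taken from the linearized theory~\cite{DHN,TN,DT,Tak16}. The new step is the exact summation over the parabolic band, which satisfies the gap and Hartree equations at once. It leads to a closed GP equation for the order parameter and to elementary formulas for the soliton's energy and momentum.

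Section~II sets up the mean-field equations, and Sec.~III solves them. Section~IV derives the closed equation and describes collisions. The energy is calculated in Sec.~V and the masses in Sec.~VI. Section~VII treats other Hartree couplings perturbatively, and Sec.~VIII concludes.

\section{Time-dependent mean-field theory}

We use units $\hbar=2m=1$, and a prime denotes $\partial_x$. For an unpolarized gas with contact interactions, the mean-field interaction energy per unit length is
\begin{equation}
e_\mathrm{int}=-\frac{|\Delta|^2}{V}-\frac{W\rho^2}{2},\qquad \Delta=-V\langle\Psi_\downarrow\Psi_\uparrow\rangle .
\label{eint}
\end{equation}
Here $\rho$ is the density, $V>0$ is the pairing coupling, and $W$ is the Hartree coupling. Reference~\cite{EG} takes $W=0$, and the complete Hartree-Fock-Bogoliubov decoupling of the same spin-$1/2$ Hamiltonian gives $W=V/2$. In the Andreev approximation the choice makes no difference to the soliton, because the density stays uniform. We solve the case
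\begin{equation}
W=V .
\label{WV}
\end{equation}
It is realized by spin-$3/2$ atoms whose couplings in the channels of total spin $0$ and $2$ obey $g_2=3g_0/5<0$. No mean-field term is dropped in that case (Appendix~\ref{app:spin}).

The Bogoliubov modes $\psi_a=(u_a,w_a)^T$ have time-independent occupations $0\le n_a\le1$ and obey
\begin{gather}
i\partial_t\psi_a=H\psi_a,\qquad H=\sigma_3(-\partial_x^2-\mu+U)+\hat\Delta,\qquad
\hat\Delta=\begin{pmatrix}0&\Delta\\ \Delta^*&0\end{pmatrix},
\label{BdG}\\
\Delta=-V\sum_a n_au_aw_a^*,\qquad U=-W(\rho-\rho_0),\qquad \rho=\sum_a\left[n_a|u_a|^2+(1-n_a)|w_a|^2\right].
\label{SC}
\end{gather}
The Hartree shift of the background density $\rho_0$ is included in $\mu$, so the thermodynamic chemical potential is $\mth=\mu-W\rho_0$. All sums in Eq.~(\ref{SC}) converge without a cutoff.

Let $\Gamma=\sum_an_a\psi_a\psi_a^\dagger$, and let $\delta$ denote the deviation from the uniform state. For a complete set of modes $\delta\rho=\tr(\sigma_3\delta\Gamma)$, and the magnetization is $\tr\delta\Gamma$. At $W=V$, Eqs.~(\ref{SC}) and the absence of magnetization therefore combine into one condition,
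\begin{equation}
\delta\Gamma(x,t)=-\frac1V\left(\delta\hat\Delta+\frac U2\sigma_3\right).
\label{SCmat}
\end{equation}

The uniform state has $H=h(k)=(k^2-\mu)\sigma_3+\Delta_0\sigma_1$, with energies $\pm\epsilon_k$. We define
\begin{equation}
k_0^2=\sqrt{\mu^2+\Delta_0^2},\qquad \vL^2=2(k_0^2-\mu),\qquad v_+^2=2(k_0^2+\mu),\qquad q=\frac{v_+^2}{4k_0^2},\qquad \bar q=1-q .
\label{defs}
\end{equation}
Then $\vL v_+=2\Delta_0$, $\vL^2=4k_0^2\bar q$, and
\begin{equation}
\epsilon_k^2=(k^2-k_0^2)^2+\vL^2k^2=(k^2+k_0^2)^2-v_+^2k^2 .
\label{spec}
\end{equation}
The first form shows that $\vL=\min_k\epsilon_k/|k|$ is the exact Landau velocity for pair breaking. With the substitution $k=k_0\tan(\theta/2)$, the gap equation and the density become
\begin{equation}
\frac2V=\int\frac{dk}{2\pi\epsilon_k}=\frac{\eK}{\pi k_0},\qquad
\rho_0=\int\frac{dk}{2\pi}\left(1-\frac{k^2-\mu}{\epsilon_k}\right)=\frac{2k_0}{\pi}(\eE-\bar q\eK),
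\label{gap}
\end{equation}
where $\eK$ and $\eE$ are the complete elliptic integrals of parameter $q$. Weak coupling corresponds to $\bar q\simeq\Delta_0^2/4\mu^2\to0$. There $\eK\simeq1/\lambda$, with $\lambda=V\nF$, $\nF=1/\pi v_\mathrm{F}$, and $v_\mathrm{F}=2\sqrt\mu$.

At fixed $W=V$, Eqs.~(\ref{gap}) give $\mth=(V/2\pi)^2[(3-2q)\eK^2-4\eK\eE]$, and so
\begin{equation}
\frac{d\mth}{dq}=\frac{V^2}{4\pi^2}\frac{(\eK-2\eE)(\eE-\bar q\eK)}{q\bar q},\qquad
\frac{d\rho_0}{dq}=\frac{V}{\pi^2}\frac{(\eE-\bar q\eK)^2+q\bar q\eK^2}{2q\bar q}.
\label{compr}
\end{equation}
Since $\eE>\bar q\eK$, the compressibility is positive when $\eK>2\eE$. This means $q>0.826$, or $0<\Delta_0/\mu<1.16$. The solutions below hold for every $q$, but this interval is the physically relevant one. It extends far beyond the range of the Andreev approximation.

\section{Solitonic solutions}

We start from $N$ exponentially growing solutions of the uniform problem and their particle-hole partners,
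\begin{equation}
f_j=a_je^{ik_jx-i\cE_jt},\qquad h(k_j)a_j=\cE_ja_j,\qquad \Im k_j<0,\qquad f_{j+N}=i\sigma_2f_j^* .
\label{seeds}
\end{equation}
The partners have $k_{j+N}=-k_j^*$ and $\cE_{j+N}=-\cE_j^*$. We take the $2N$ pairs $(k_j,\cE_j)$ to be distinct. From the $2\times2N$ matrix $F=(f_1,\dots,f_{2N})$ we form
\begin{equation}
M=1+\int_{-\infty}^xF^\dagger F\,dx,\qquad \chi=(\chi_1,\dots,\chi_{2N})=FM^{-1},\qquad Q=\chi F^\dagger,\qquad R=\chi F'^\dagger .
\label{dress}
\end{equation}
Because the $f_j$ come in particle-hole pairs, $Q$ is a real multiple of the unit matrix. Differentiating it gives
\begin{equation}
R+R^\dagger=Q'+Q^2 .
\label{RR}
\end{equation}
As shown in Appendix~\ref{app:dress}, the BdG equation with the potentials
\begin{equation}
U=-2Q'=-(\ln\det M)'',\qquad \delta\hat\Delta=[\sigma_3,R],\quad\text{i.e.,}\quad \Delta=\Delta_0+2R_{12},
\label{pots}
\end{equation}
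has a complete orthonormal set of explicit solutions. It consists of the $2N$ bound states $\chi_j$ and of the states $D(k)\psi_0$, where $\psi_0\propto e^{ikx}$ is a plane wave of the uniform superfluid and
\begin{equation}
D(k)=1+i\sum_{j=1}^{2N}\frac{\chi_jf_j^\dagger}{k-k_j^*}=1+\frac{iQ}{k}-\frac{R}{k^2}+O(k^{-3}).
\label{D}
\end{equation}

We now impose self-consistency. We fill the lower band, whose projector in the uniform state is $(1-h/\epsilon_k)/2$, and give the bound states occupations $n_j$. Then
\begin{equation}
\delta\Gamma=\int\frac{dk}{4\pi}\left[DD^\sharp-1-\frac{DhD^\sharp-h}{\epsilon_k}\right]+\sum_jn_j\chi_j\chi_j^\dagger ,
\label{dG}
\end{equation}
where $D^\sharp(k)=1-i\sum_jf_j\chi_j^\dagger/(k-k_j)$ equals $D^\dagger$ for real $k$.

Both $DD^\sharp$ and $DhD^\sharp$ are rational functions of $k$, so they are fixed by their poles and by their behavior at infinity. The residues follow from $h(k_j)f_j=\cE_jf_j$ and
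\begin{equation}
D(k_j)f_j=f_j-\sum_l\chi_l(M-1)_{lj}=\chi_j .
\label{res}
\end{equation}
At large $k$, the term of $DhD^\sharp-h$ linear in $k$ is $ik[Q,\sigma_3]=0$. By Eqs.~(\ref{RR}) and (\ref{pots}), the constant term is
\begin{equation}
Q^2\sigma_3-R\sigma_3-\sigma_3R^\dagger=[\sigma_3,R]-Q'\sigma_3=\delta\hat\Delta+\frac U2\sigma_3 .
\end{equation}
The factor $1/2$ in this expression is the origin of the condition $W=V$. For real $k$ we thus have
\begin{align}
DD^\sharp-1&=2\sum_j\chi_j\chi_j^\dagger\,\Im\frac{1}{k-k_j},\label{pf1}\\
DhD^\sharp-h&=\delta\hat\Delta+\frac U2\sigma_3+2\sum_j\chi_j\chi_j^\dagger\,\Im\frac{\cE_j}{k-k_j}.\label{pf2}
\end{align}
We insert these in Eq.~(\ref{dG}) and use the gap equation (\ref{gap}) together with $\int dk\,\Im(k-k_j)^{-1}=-\pi$. The result is
\begin{equation}
\delta\Gamma=-\frac1V\left(\delta\hat\Delta+\frac U2\sigma_3\right)+\sum_j\left[n_j-\frac12-\int\frac{dk}{2\pi\epsilon_k}\Im\frac{\cE_j}{k-k_j}\right]\chi_j\chi_j^\dagger .
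\label{central}
\end{equation}
Hence Eq.~(\ref{SCmat}) holds at all $x$ and $t$ if
\begin{equation}
n_j=\frac12+\int\frac{dk}{2\pi\epsilon_k}\Im\frac{\cE_j}{k-k_j}.
\label{nj}
\end{equation}
Each $n_j$ is a constant that depends only on the parameters of its own soliton, and $n_{j+N}=1-n_j$. Every choice of complex $(k_j,\cE_j)$ for which these numbers lie in $[0,1]$ gives an exact self-consistent $N$-soliton state.

A single soliton moves with the velocity $\vs=\Im\cE_1/\Im k_1$. In its rest frame the ABS have the energies $\pm(\cE_1-\vs k_1)$, which are real. As in Ref.~\cite{EG}, we now require equilibrium in that frame at zero temperature. A partially filled level must then lie at zero energy, so $\cE_1=\vs k_1$. By Eq.~(\ref{spec}), for $|\vs|<\vL$ this condition is solved by $k_1=p-i\kappa$, with
\begin{equation}
\vs=\vL\cos\phi,\qquad \kappa=\frac{\vL}{2}\sin\phi,\qquad p=\frac12\sqrt{v_+^2+\vs^2},\qquad
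a_1\propto\begin{pmatrix}\sqrt{2p+\vs}\\ \sqrt{2p-\vs}\;e^{i\phi}\end{pmatrix},
\label{eqfam}
\end{equation}
where $0<\phi<\pi$. With $z=x-x_1-\vs t$, where $x_1$ is set by the normalization of $a_1$, we have $M=1+e^{2\kappa z}$. Equation~(\ref{pots}) then gives
\begin{equation}
\Delta=\Delta_0e^{-i\phi}\left(\cos\phi-i\sin\phi\,\tanh\kappa z\right),\qquad
\delta\rho=-\frac UV=\frac{2\kappa^2}{V}\sech^2\kappa z .
\label{one}
\end{equation}
The phase drops by $2\phi=2\arccos(\vs/\vL)$ across the core. The law found in Ref.~\cite{EG} is therefore exact, provided that $\Delta_0/p_\mathrm{F}$ is replaced by the true Landau velocity (\ref{defs}). The core now also carries a density peak, which contains
\begin{equation}
\Ns=\frac{4\kappa}{V}=\frac2V\sqrt{\vL^2-\vs^2}
\label{Ns}
\end{equation}
particles. The occupation (\ref{nj}) is evaluated in Appendix~\ref{app:occ}:
\begin{equation}
n_1=\frac12\Lambda_0(\phi|q)=\frac1\pi\int_0^\phi\frac{\eE-\bar q\eK\sin^2\theta}{\sqrt{1-\bar q\sin^2\theta}}\,d\theta ,
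\label{Heuman}
\end{equation}
where $\Lambda_0$ is Heuman's Lambda function. The integrand is positive, and $n_1$ rises from $0$ to $1$ as $\phi$ goes from $0$ to $\pi$. The solution is thus admissible at every velocity below $\vL$ and at every coupling. For $q\to1$ we recover the occupations $\phi/\pi$ and $1-\phi/\pi$ of Ref.~\cite{EG}.

For $W\ne V$, no other choice of occupations makes these potentials self-consistent. The traceless part of $\chi_1\chi_1^\dagger$ has non-zero off-diagonal elements and is opposite to that of $\chi_2\chi_2^\dagger$. The gap equation therefore fixes $n_1-n_2$, and with it $\delta\rho=-U/V$.

The construction also works when the continuum has the thermal occupations of a gas at rest at temperature $T$. One only replaces $1/\epsilon_k$ by $\tanh(\epsilon_k/2T)/\epsilon_k$ in the integrals of Eqs.~(\ref{gap}), (\ref{dG}), and (\ref{nj}). By Eq.~(\ref{nint}) below, this moves $n_1$ toward $1/2$, so the solution stays admissible. It describes a soliton crossing a thermal quasiparticle gas without friction.

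\section{Closed equation for the order parameter}

Let all $N$ solitons be of the type (\ref{eqfam}), with distinct velocities $v_j=\vL\cos\phi_j$. The matrix $M$ then splits into two $N\times N$ blocks (Appendix~\ref{app:GP}), and
\begin{equation}
\Delta=\Delta_0\,\frac{\det\left[\delta_{jl}+e^{-i(\phi_j+\phi_l)}A_{jl}\right]}{\det\left[\delta_{jl}+A_{jl}\right]},\qquad
A_{jl}=\frac{\sqrt{\sin\phi_j\sin\phi_l}}{\sin[(\phi_j+\phi_l)/2]}\,e^{\kappa_jz_j+\kappa_lz_l},
\label{Nsol}
\end{equation}
where $z_j=x-x_j-v_jt$ and the $x_j$ are arbitrary. The momenta $p_j$, which are of the order of $p_\mathrm{F}$, have dropped out, so no Friedel oscillations appear even during a collision. The same appendix shows that, with $\hbar$ and $m$ restored,
\begin{equation}
i\hbar\,\partial_t\Delta=-\frac{\hbar^2}{2m}\Delta''+m\vL^2\left(\frac{|\Delta|^2}{\Delta_0^2}-1\right)\Delta,\qquad
\delta\rho=\frac{m\vL^2}{V}\left(1-\frac{|\Delta|^2}{\Delta_0^2}\right).
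\label{GP}
\end{equation}
Equation~(\ref{Nsol}) is the general dark $N$-soliton solution of this GP equation~\cite{ZS73}. Each such solution is therefore an exact self-consistent order parameter of the Fermi superfluid, with the ABS filled according to Eq.~(\ref{Heuman}).

Equation~(\ref{GP}) is not the GP equation of a condensate of molecules. It contains the mass $m$ rather than $2m$, and it holds for arbitrarily large Cooper pairs. It applies to the soliton states only, and its small-amplitude waves should not be identified with the phonons of the superfluid.

For two solitons with $v_1>v_2$, the denominator in Eq.~(\ref{Nsol}) is
\begin{equation}
1+e^{2\kappa_1z_1}+e^{2\kappa_2z_2}+\mathcal{A}^2e^{2\kappa_1z_1+2\kappa_2z_2},\qquad
\mathcal{A}=\frac{\sin[(\phi_2-\phi_1)/2]}{\sin[(\phi_1+\phi_2)/2]} .
\end{equation}
Comparison of the limits $t\to\pm\infty$ shows that the solitons keep their shapes, velocities, and occupations. They are only displaced, by $\delta x_1=-\kappa_1^{-1}\ln\mathcal{A}$ and $\delta x_2=\kappa_2^{-1}\ln\mathcal{A}$. No sound and no quasiparticles are emitted. This differs from the inelastic collisions found numerically in three-dimensional gases~\cite{Scott12}.

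\section{Soliton energetics}

The energy can be obtained from conservation laws, without a sum over phase shifts. Equations~(\ref{BdG}) and (\ref{SC}) imply (Appendix~\ref{app:cons})
\begin{equation}
\partial_t\rho+j'=0,\qquad \tfrac12\partial_tj+\left(2e_\mathrm{kin}+e_\mathrm{int}-\tfrac12\rho''\right)'=0,
\label{cons}
\end{equation}
where $j$ is the particle current and $e_\mathrm{kin}$ is the kinetic energy density. For one soliton, all local quantities depend only on $z$. Integrating from $z=-\infty$, we find $j=\vs\delta\rho$ and
\begin{equation}
2\,\delta e_\mathrm{kin}+\delta e_\mathrm{int}-\tfrac12\rho''=\tfrac12\vs^2\,\delta\rho .
\end{equation}
This eliminates the kinetic energy from the grand-canonical energy of the soliton:
\begin{equation}
\Es=\int dz\left(\delta e_\mathrm{kin}+\delta e_\mathrm{int}-\mth\delta\rho\right)=\left(\frac{\vs^2}{4}-\mth\right)\Ns+\frac12\int dz\,\delta e_\mathrm{int}.
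\end{equation}
Equation~(\ref{one}) and the identity $\Delta_0\sin\phi=\kappa v_+$ give
\begin{equation}
\int dz\,\delta e_\mathrm{int}=\frac{2\kappa v_+^2}{V}-V\rho_0\Ns-\frac{8\kappa^3}{3V}.
\end{equation}
Using $\mth=\mu-V\rho_0$ and $v_+^2-4\mu=\vL^2$, we obtain $\Es=2\kappa\rho_0+\kappa(\vs^2+\vL^2)/V-4\kappa^3/3V$, or
\begin{equation}
\Es=\rho_0\vL\sin\phi+\frac{\vL^3}{V}\left(\sin\phi-\frac23\sin^3\phi\right).
\label{E}
\end{equation}
At weak coupling $\rho_0\vL\to2\Delta_0/\pi$, and the first term becomes the energy of Ref.~\cite{EG}. The second term is then of relative order $\Delta_0^2/\lambda\mu^2$ and is absent from the Andreev approximation. It also changes the functional form of $\Es(\vs)$.

On a ring of length $L$, the phase jump is compensated by a counterflow that gives each fermion the momentum $\phi/L$. Adding the local momentum $m\int j\,dz=m\vs\Ns$, we find
\begin{equation}
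\Ps=\rho_0\phi+\frac{\vL^2}{V}\sin\phi\cos\phi .
\label{P}
\end{equation}
Equations~(\ref{E}) and (\ref{P}) were derived independently of each other. They satisfy
\begin{equation}
\frac{d\Es}{d\phi}=\vL\cos\phi\left(\rho_0+\frac{\vL^2}{V}\cos2\phi\right)=\vs\frac{d\Ps}{d\phi},
\end{equation}
which is Hamilton's relation $\vs=d\Es/d\Ps$ and provides a check on both.

\section{Soliton dynamics in a trap}

Consider a shallow trap $m\omega^2x^2/2$. Like Ref.~\cite{EG}, we use the local density approximation and assume that the ABS remain in equilibrium. Near the trap center the energy of a slow soliton is $\Es(0)+m_\mathrm{s}^\mathrm{i}\vs^2/2+m_\mathrm{s}^\mathrm{g}\omega^2x_\mathrm{s}^2/2$. The inertial mass is $m_\mathrm{s}^\mathrm{i}=d\Ps/d\vs$ and the gravitational mass is $m_\mathrm{s}^\mathrm{g}=-m\,\partial\Es/\partial\mth$, both taken at $\vs=0$.

At fixed $V$, Eqs.~(\ref{gap}) and (\ref{E}) give
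\begin{equation}
\Es(0)=\frac{V^2}{\pi^3}\sqrt{\bar q}\,\eK^2\left(\eE-\frac23\bar q\eK\right),\qquad
\frac{d\Es(0)}{dq}=-\frac{V^2}{2\pi^3}\frac{\eK(\eK-2\eE)(\eE-\bar q\eK)}{q\sqrt{\bar q}} .
\end{equation}
Dividing by $d\mth/dq$ from Eq.~(\ref{compr}), we find $-\partial\Es/\partial\mth=2\sqrt{\bar q}\,\eK/\pi$. This is exactly the particle number (\ref{Ns}) at $\vs=0$. Thermodynamics and direct counting, which give different answers in the Andreev approximation, now agree. The masses are
\begin{equation}
m_\mathrm{s}^\mathrm{i}=-\frac{2m}{\pi}\frac{\eE-2\bar q\eK}{\sqrt{\bar q}},\qquad
m_\mathrm{s}^\mathrm{g}=\frac{2m}{\pi}\sqrt{\bar q}\,\eK .
\label{masses}
\end{equation}
Their weak-coupling limits, $-4mE_\mathrm{F}/\pi\Delta_0$ and $m\Delta_0/\pi\lambda E_\mathrm{F}$, are those found for a strictly one-dimensional gas in Ref.~\cite{EG}.

For $q>0.826$ one has $2\bar q\eK<1<\eE$. The two masses therefore have opposite signs whenever the compressibility is positive, and the soliton is pushed away from the trap center. Its displacement grows at the rate
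\begin{equation}
\omega_\mathrm{s}=\omega\sqrt{\frac{\bar q\eK}{\eE-2\bar q\eK}} .
\end{equation}
This rate is exponentially small at weak coupling and becomes comparable to $\omega$ when $\Delta_0\sim\mu$.

\section{Arbitrary Hartree coupling}

The exact solution also determines the first correction to the Andreev approximation for $W\neq V$. Unlike the preceding results, those of this section are perturbative. We assume that the soliton depends smoothly on $W$, take $2\nF W<1$, and work to leading order in $\Delta_0/\mu$. Normal reflection by the smooth core, which splits the two ABS~\cite{RA}, is exponentially small in $\mu/\Delta_0$ and is neglected. The background parameters $\mu$, $\Delta_0$, and $\rho_0$ are held fixed.

Let $\delta\rho_W$ be the density profile at coupling $W$. Changing the coupling from $V$ to $W$ changes the Hartree potential by $\delta U=V\delta\rho_V-W\delta\rho_W$. This potential is smooth and of order $\Delta_0^2/\mu$, so the linearized equations are sufficient to find the response to it.

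For right and left movers, $\alpha=\pm1$, the potential enters through $\sigma_3(-i\alpha v_\mathrm{F}\partial_z+\delta U)$, up to terms smaller by $\vs/v_\mathrm{F}$. It is removed by the phase factor $\exp(-i\alpha\int\delta U\,dz/v_\mathrm{F})$. This factor leaves $\Delta$ and the ABS unchanged and shifts the local Fermi momentum by $-\delta U/v_\mathrm{F}$. Thus $\delta\rho_W-\delta\rho_V=-2\nF\,\delta U$, which gives
\begin{equation}
\delta\rho_W=\frac{1-2\lambda}{1-2\nF W}\,\frac{2\kappa^2}{V}\sech^2\kappa z .
\label{rhoW}
\end{equation}
As a check, at $W=0$ and $\vs=0$ this profile contains $(1-2\lambda)\Delta_0/\pi\lambda\mu$ particles. The same number follows from $-\partial_\mu(2\Delta_0/\pi)$ with $\Delta_0=8\mu e^{-1/\lambda}$ and $\lambda\propto\mu^{-1/2}$.

The soliton is a stationary point of $\Omega=\Es-\vs\Ps$. With the background fixed, $\Omega$ depends explicitly on $W$ only through the term $-(W/2)\int\delta\rho^2dz$. Therefore $\partial\Omega/\partial W=-\frac12\int\delta\rho_W^2\,dz$ at fixed $\vs$. Integrating from $W=V$, where $\Omega$ is known exactly, we obtain
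\begin{equation}
\Omega=\rho_0\vL(\sin\phi-\phi\cos\phi)+(1+\zeta)\frac{\vL^3}{3V}\sin^3\phi,\qquad
\zeta=\left(1-\frac WV\right)\frac{1-2\lambda}{1-2\nF W},
\end{equation}
where $\phi$ still stands for $\arccos(\vs/\vL)$.

The momentum is $\Ps=-\partial\Omega/\partial\vs$, and the energy is $\Omega+\vs\Ps$. It follows that \emph{Eqs.~(\ref{E}) and (\ref{P}) remain valid with $1/V$ replaced by $(1+\zeta)/V$}. The actual phase jump $2\phi_W$ is found from $\Ps=m\vs\Ns+\rho_0\phi_W$ and Eq.~(\ref{rhoW}):
\begin{equation}
\phi_W=\phi+\frac{\vL^2}{\rho_0V}\,\frac{1-W/V}{1-2\nF W}\,\sin\phi\cos\phi .
\end{equation}

The model of Ref.~\cite{EG} has $W=0$ and $\zeta=1-2\lambda$. With $\eE\simeq1+\bar q(2\eK-1)/4$, the energy at rest and the phase jump become
\begin{equation}
\Es(0)\simeq\frac{2\Delta_0}{\pi}\left[1+\frac{\Delta_0^2}{48\mu^2}\left(\frac2\lambda-5\right)\right],\qquad
2\phi_W\simeq2\phi+\frac{\Delta_0^2}{4\lambda\mu^2}\sin2\phi .
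\end{equation}
For the complete spin-$1/2$ mean-field theory, $W=V/2$, the corresponding value is $\zeta=(1-2\lambda)/(2-2\lambda)$.

\section{Conclusions}

We have found exact multi-soliton solutions of the self-consistent BdG equations with a parabolic spectrum, for equal Hartree and pairing couplings. The main results are the self-consistency condition (\ref{nj}), the closed equation (\ref{GP}), and the dispersion law given by Eqs.~(\ref{E}) and (\ref{P}). The soliton of Ref.~\cite{EG} is the weak-coupling limit of the case $N=1$. Its resemblance to the bosonic dark soliton, noted in that work, turns out to be an identity of the two order parameters that persists through collisions. The fermions show up instead in the sign of the density peak and in the energy and masses.

These results have three limitations. First, they are exact only at $W=V$; for other couplings we have obtained just the leading correction in $\Delta_0/\mu$. Second, we have not studied stability against general perturbations. Third, the theory is a mean-field one with fractionally occupied ABS, which is best justified for many spin components. For two components in strictly one dimension, quantum fluctuations are strong, and the Bethe-ansatz branch differs qualitatively from the mean-field one~\cite{SB,RA}. Within mean-field theory, the solutions provide exact benchmarks for time-dependent BdG calculations at $\Delta_0\sim E_\mathrm{F}$.

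\appendix

\section{Hartree coupling for higher spin}
\label{app:spin}

Consider $r$ spin doublets $\Psi_{b\uparrow},\Psi_{b\downarrow}$. Let the contact coupling be $g_0$ in the singlet channel and $g_2$ in all other channels~\cite{WHZ,JCW}:
\begin{equation}
\mathcal{H}_\mathrm{int}=\frac{g_2}{2}:\!\hat\rho_\mathrm{tot}^2\!:+\frac{g_0-g_2}{r}\hat P^\dagger\hat P,\qquad \hat P=\sum_{b=1}^r\Psi_{b\downarrow}\Psi_{b\uparrow}.
\end{equation}
For $r=2$ this is the most general rotationally invariant contact interaction of spin-$3/2$ atoms. Let every doublet be in the same unpolarized Gaussian state, with density $\rho$ and pair amplitude $\mathcal{F}=\langle\Psi_{b\downarrow}\Psi_{b\uparrow}\rangle$. All mean fields are then the same for each doublet, so the evolution preserves this form. Wick's theorem gives
\begin{equation}
\langle:\!\hat\rho_\mathrm{tot}^2\!:\rangle=r^2\rho^2-\frac{r\rho^2}{2}+2r|\mathcal{F}|^2,\qquad
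\langle\hat P^\dagger\hat P\rangle=r^2|\mathcal{F}|^2+\frac{r\rho^2}{4}.
\end{equation}
The energy per doublet is Eq.~(\ref{eint}) with
\begin{equation}
V=-g_0,\qquad W=-\left(r-\frac12\right)g_2-\frac{g_0-g_2}{2r}.
\end{equation}
For $r=1$ this gives $W=V/2$. For $r\ge2$, the condition $W=V$ holds at $g_2/g_0=(2r-1)/[(2r+1)(r-1)]$, which is $3/5$ for $r=2$. Densities, energies, and masses in the main text are per doublet.

\section{Dressed states}
\label{app:dress}

Put $J=i\sigma_2$. Equation~(\ref{seeds}) gives $JF^*=F\mathcal{J}$, with a real orthogonal $2N\times2N$ matrix $\mathcal{J}$. Then $M^*=\mathcal{J}^TM\mathcal{J}$, which implies $J\chi^*=\chi\mathcal{J}$ and $JQ^*J^T=Q$. Any Hermitian $2\times2$ matrix obeys $JQ^*J^T=\tr Q-Q$. Hence $Q$ is a scalar, and $2Q=\tr(M^{-1}M')=(\ln\det M)'$. Equation~(\ref{RR}) then gives $R_{21}=-R_{12}^*$, so $[\sigma_3,R]$ is Hermitian.

Let $\psi_0$ solve the uniform problem, and put $I=\int_{-\infty}^xF^\dagger\psi_0\,dx$. The equations of motion for $F$ and $\psi_0$ give
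\begin{equation}
I'=F^\dagger\psi_0,\qquad \partial_tI=i\left(F^\dagger\sigma_3\psi_0'-F'^\dagger\sigma_3\psi_0\right).
\label{Ieq}
\end{equation}
Apply $\mathcal{L}=i\partial_t-H$ to $\psi=\psi_0-\chi I$. Using Eq.~(\ref{Ieq}) and $\chi'F^\dagger=Q'-R$, we find
\begin{equation}
\mathcal{L}\psi=-(\mathcal{L}\chi)I-[\sigma_3,Q]\psi_0'+\left([\sigma_3,R]-2Q'\sigma_3-\delta\hat\Delta-U\sigma_3\right)\psi_0 .
\end{equation}
The last two terms vanish for the potentials (\ref{pots}). The pair $\psi_0=F$, $I=M$ also satisfies Eq.~(\ref{Ieq}), and it has $\psi=0$. Hence $(\mathcal{L}\chi)M=0$, so $\mathcal{L}\chi=0$, and then $\mathcal{L}\psi=0$ for every $\psi_0$. For a plane wave, $I_j=f_j^\dagger\psi_0/[i(k-k_j^*)]$, which gives Eq.~(\ref{D}).

Orthonormality follows from the identities
\begin{equation}
\chi^\dagger\chi=-(M^{-1})',\qquad \chi^\dagger\psi=(M^{-1}I)',\qquad
\psi_a^\dagger\psi_b=\psi_{0a}^\dagger\psi_{0b}-(I_a^\dagger M^{-1}I_b)' .
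\end{equation}
At $x\to-\infty$ we have $M\to1$ and $I\to0$. At $x\to+\infty$ both $M^{-1}$ and $M^{-1}I$ vanish, because the $f_j$ are linearly independent and grow exponentially. The remaining boundary term is $e^{i(k_b-k_a)x}$ times a regular function of the real momenta, and it vanishes as a distribution.

Completeness is the statement
\begin{equation}
\int\frac{dk}{2\pi}e^{ik(x-y)}D(k;x)D^\sharp(k;y)+\chi(x)\chi^\dagger(y)=\delta(x-y).
\end{equation}
The unit term of $DD^\sharp$ gives the delta function, and the remainder is $O(1/k)$. For $x<y$ we close the contour in the lower half-plane. By Eq.~(\ref{res}), the pole at $k_j$ has the residue $-i\chi_j(x)\chi_j^\dagger(y)$, so the poles cancel the bound-state term. The case $x>y$ follows by Hermitian conjugation.

\section{Occupation of the bound states}
\label{app:occ}

For the parameters (\ref{eqfam}) we have $p^2+\kappa^2=k_0^2$, and
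\begin{equation}
\Im\frac{\cE_1}{k-k_1}=-\frac{\vs\kappa k}{k^2+k_0^2-2pk}.
\end{equation}
We keep the part even in $k$ and use $(k^2+k_0^2)^2-4p^2k^2=\epsilon_k^2-\vs^2k^2$. Equation~(\ref{nj}) becomes
\begin{equation}
n_1=\frac12-\frac{\vs p\kappa}{\pi}\int\frac{k^2\,dk}{\epsilon_k(\epsilon_k^2-\vs^2k^2)}.
\label{nint}
\end{equation}
Let $\vs>0$ and $b=p^2/k_0^2=1-\bar q\sin^2\phi$, so that $\vs p\kappa=2k_0^3\sqrt{b(b-q)(1-b)}$. The substitution $k=k_0\tan(\theta/2)$ gives
\begin{equation}
n_1=\frac12-\frac1\pi\sqrt{\frac{(b-q)(1-b)}{b}}\,\left[\Pi(b|q)-\eK\right],
\end{equation}
where $\Pi$ is the complete elliptic integral of the third kind. For $q<b<1$ and $\sin^2\phi=(1-b)/\bar q$, Eq.~17.7.14 of Ref.~\cite{AS} states that
\begin{equation}
\Pi(b|q)-\eK=\frac\pi2\sqrt{\frac{b}{(b-q)(1-b)}}\,\left[1-\Lambda_0(\phi|q)\right].
\end{equation}
This proves Eq.~(\ref{Heuman}) for $\phi<\pi/2$. Legendre's relation gives $\Lambda_0(\pi/2|q)=1$, so both sides of Eq.~(\ref{Heuman}) obey $n_1(\pi-\phi)=1-n_1(\phi)$. This covers $\vs\le0$.

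\section{Derivation of the Gross-Pitaevskii equation}
\label{app:GP}

For the parameters (\ref{eqfam}), the $2\times2$ block $(f_j,f_{j+N})$ equals $r_j\mathcal{U}_j$, where $\mathcal{U}_j$ is unitary and $r_j=\sqrt{2\kappa_j}\,e^{\kappa_jz_j}$. Since $f_j'=(\kappa_j+ip_j)f_j$ and $f_{j+N}'=(\kappa_j-ip_j)f_{j+N}$,
\begin{equation}
(r_j\mathcal{U}_j)'=(\kappa_j+iB_j)\,r_j\mathcal{U}_j,\qquad
B_j=\frac12\begin{pmatrix}v_j&v_+e^{-i\phi_j}\\ v_+e^{i\phi_j}&-v_j\end{pmatrix}.
\end{equation}
The $(j,l)$ block of $M-1$ is therefore $r_jr_l\,\mathcal{U}_j^\dagger X_{jl}\,\mathcal{U}_l$, where $(\kappa_j-iB_j)X_{jl}+X_{jl}(\kappa_l+iB_l)=1$. Substitution shows that the solution is diagonal:
\begin{equation}
X_{jl}=\mathrm{diag}(c_{jl},c_{jl}^*),\qquad
c_{jl}=\frac{1}{\kappa_j+\kappa_l+i(v_l-v_j)/2}=\frac{e^{-i(\phi_j-\phi_l)/2}}{\vL\sin[(\phi_j+\phi_l)/2]}.
\end{equation}
With $\mathcal{M}_{jl}=\delta_{jl}+r_jr_lc_{jl}$, Eqs.~(\ref{dress}) and (\ref{pots}) give
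\begin{equation}
Q=\sum_{j,l}r_j(\mathcal{M}^{-1})_{jl}r_l,\qquad
\frac{\Delta}{\Delta_0}=1-\frac{2i}{\vL}\sum_{j,l}r_j(\mathcal{M}^{-1})_{jl}r_le^{-i\phi_l}.
\label{scalar}
\end{equation}
Equation~(\ref{Nsol}) follows from the determinant formula for a rank-one update, the identity $c_{jl}-2ie^{-i\phi_j}/\vL=c_{jl}e^{-i(\phi_j+\phi_l)}$, and a diagonal similarity transformation.

Now consider the scalar equation $i\partial_ty=-y''$ and its $N$ solutions $y_j\propto e^{i\ell_jx-i\ell_j^2t}$, with
\begin{equation}
\ell_j=\frac{v_j}{2}-i\kappa_j=\frac{\vL}{2}e^{-i\phi_j},\qquad |y_j|=r_j .
\end{equation}
The dressing calculation of Appendix~\ref{app:dress} applies with $\sigma_3\to1$ and no pairing term. The dressing matrix $\delta_{jl}+y_j^*y_lc_{jl}$ differs from $\mathcal{M}$ only by diagonal phases, so it produces the same $Q$ and the same $U=-2Q'$.

Let $\eta_j$ be the scalar bound states, and let $d(k)=1+i\sum_j\eta_jy_j^*/(k-\ell_j^*)$ be the scalar analog of $D(k)$. Comparison with Eq.~(\ref{scalar}) shows that $d(0)=\Delta/\Delta_0$. Since $d(0)$ is the dressed form of the constant solution,
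\begin{equation}
i\partial_t\Delta=-\Delta''+U\Delta .
\end{equation}
The scalar version of Eq.~(\ref{pf1}) is
\begin{equation}
|d(k)|^2-1=-\sum_j\frac{2\kappa_j|\eta_j|^2}{|k-\ell_j|^2}.
\end{equation}
At large $k$ the left side is $-Q'/k^2$, by Eqs.~(\ref{RR}) and (\ref{D}). Hence $Q'=\sum_j2\kappa_j|\eta_j|^2$. At $k=0$ all the denominators equal $\vL^2/4$, so $|d(0)|^2-1=-4Q'/\vL^2$. Thus $U=(\vL^2/2)(|\Delta|^2/\Delta_0^2-1)$, which together with $\delta\rho=-U/V$ proves Eq.~(\ref{GP}).

\section{Conservation laws}
\label{app:cons}

For each mode, the upper component of Eq.~(\ref{BdG}) gives
\begin{gather}
\partial_t|u|^2+2\left[\Im(u^*u')\right]'=2\Im(\Delta u^*w),\label{m1}\\
\partial_t\Im(u^*u')+\left[2|u'|^2-\tfrac12(|u|^2)''\right]'=-U'|u|^2-\Re(\Delta'u^*w)+\Re\left[\Delta(u'^*w-u^*w')\right].\label{m2}
\end{gather}
In our states the map $\psi\to i\sigma_2\psi^*$ exchanges the occupations $n$ and $1-n$. The two spin components therefore contribute equally:
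\begin{equation}
\rho=2\sum n|u|^2,\qquad j=4\sum n\Im(u^*u'),\qquad e_\mathrm{kin}=2\sum n|u'|^2 .
\end{equation}
The same symmetry, combined with completeness, makes $\sum n\,u(x)w^*(y)$ symmetric in $x$ and $y$.

We multiply Eqs.~(\ref{m1}) and (\ref{m2}) by $2n$ and sum over the modes, integrating symmetrically in $k$. The last term of Eq.~(\ref{m2}) drops out by the symmetry just noted. Since $\sum nu^*w=-\Delta^*/V$, the right side of Eq.~(\ref{m1}) sums to zero. The right side of Eq.~(\ref{m2}) sums to $W\rho\rho'+(|\Delta|^2)'/V=-e_\mathrm{int}'$. This gives Eq.~(\ref{cons}).

\begin{thebibliography}{99}
\bibitem{PS} L. Pitaevskii and S. Stringari, \emph{Bose-Einstein Condensation} (Oxford University Press, Oxford, 2003).
\bibitem{ZS73} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP {\bf 37}, 823 (1973).
\bibitem{Yefsah} T. Yefsah \emph{et al.}, Nature {\bf 499}, 426 (2013).
\bibitem{Andreev} A. F. Andreev, Sov. Phys. JETP {\bf 19}, 1228 (1964).
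\bibitem{DHN} R. F. Dashen, B. Hasslacher, and A. Neveu, Phys. Rev. D {\bf 12}, 2443 (1975).
\bibitem{Shei} S.-S. Shei, Phys. Rev. D {\bf 14}, 535 (1976).
\bibitem{TLM} H. Takayama, Y. R. Lin-Liu, and K. Maki, Phys. Rev. B {\bf 21}, 2388 (1980).
\bibitem{TN} D. A. Takahashi and M. Nitta, Phys. Rev. Lett. {\bf 110}, 131601 (2013).
\bibitem{DT} G. V. Dunne and M. Thies, Phys. Rev. Lett. {\bf 111}, 121602 (2013); Phys. Rev. D {\bf 89}, 025008 (2014).
\bibitem{Tak16} D. A. Takahashi, Phys. Rev. B {\bf 93}, 024512 (2016).
\bibitem{EG} D. K. Efimkin and V. Galitski, Phys. Rev. A {\bf 91}, 023616 (2015).
\bibitem{Antezza} M. Antezza, F. Dalfovo, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A {\bf 76}, 043610 (2007).
\bibitem{Scott11} R. G. Scott, F. Dalfovo, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. {\bf 106}, 185301 (2011).
\bibitem{Liao} R. Liao and J. Brand, Phys. Rev. A {\bf 83}, 041604(R) (2011).
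\bibitem{Scott12} R. G. Scott \emph{et al.}, New J. Phys. {\bf 14}, 023044 (2012).
\bibitem{RA} T. Ren and I. Aleiner, arXiv:1811.08995.
\bibitem{SB} S. S. Shamailov and J. Brand, New J. Phys. {\bf 18}, 075004 (2016).
\bibitem{HO} R. Hirota and Y. Ohta, J. Phys. Soc. Jpn. {\bf 60}, 798 (1991).
\bibitem{Kakei} S. Kakei, arXiv:solv-int/9909024.
\bibitem{KS} P. P. Kulish and E. K. Sklyanin, Phys. Lett. A {\bf 84}, 349 (1981).
\bibitem{AP} V. E. Adler and V. V. Postnikov, arXiv:1007.4698.
\bibitem{Tak25} D. A. Takahashi, arXiv:2508.18311, and references therein.
\bibitem{ZS74} V. E. Zakharov and A. B. Shabat, Funct. Anal. Appl. {\bf 8}, 226 (1974).
\bibitem{WHZ} C. Wu, J.-P. Hu, and S.-C. Zhang, Phys. Rev. Lett. {\bf 91}, 186402 (2003).
\bibitem{JCW} Y. Jiang, J. Cao, and Y. Wang, arXiv:1006.2118.
\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions} (Dover, New York, 1972).
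\end{thebibliography}

\end{document}
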